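# A short proof of the quaternionic Milnor–Wood inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Prada and Toledo proved a Milnor–Wood inequality, with rigidity in the case of equality, for representations of cocompact complex hyperbolic lattices in $Sp(n,1)$. We derive their full theorem from the existence of harmonic maps, one divergence computation and the Cauchy–Schwarz inequality. No twistor space, holomorphic lifting theorem or Schwarz lemma is needed. The proof writes the deficit in the inequality as the integral of an explicit sum of squares, which gives the inequality and the rigidity together.

## 1. Introduction

Let $m\ge2$, let $\Gamma\subset SU(m,1)$ be a torsion-free cocompact lattice, and let $X=\Gamma\backslash B^m$. Give the ball $B^m\subset\mathbb C^m$ the metric of holomorphic sectional curvature $-4$. Write $J$ for its complex structure and $\omega=\langle J\cdot,\cdot\rangle$ for its Kähler form. Its Ricci curvature is $-2(m+1)$.

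Let $N$ be quaternionic hyperbolic space, realized as the unit ball of $\mathbb H^n$ and scaled so that quaternionic lines have curvature $-4$. Each tangent space has three anticommuting orthogonal complex structures $J_1,J_2,J_3$, defined up to a rotation in $SO(3)$. At the origin they are right multiplication by $\mathbf i,\mathbf j,\mathbf k$. Put
$$\eta_a=\langle J_a\cdot,\cdot\rangle,\qquad \alpha=\eta_1^2+\eta_2^2+\eta_3^2 .$$
The four-form $\alpha$ is closed and $Sp(n,1)$-invariant. If $m\le n$, the inclusion $\mathbb C^m\subset\mathbb H^n$ gives the standard totally geodesic isometric embedding $\iota:B^m\to N$, and $\iota^*\alpha=\omega^2$.

For a representation $\rho:\Gamma\to Sp(n,1)$, choose a smooth equivariant map $f:B^m\to N$ and set
$$c(\rho)=\int_X f^*\alpha\wedge\omega^{m-2},\qquad v(X)=\int_X\omega^m .$$
Any two such maps are equivariantly homotopic, so $c(\rho)$ does not depend on $f$. The forms used in [GT] are $\kappa\omega$ and $\kappa^2\alpha$ for a constant $\kappa>0$. That normalization multiplies both numbers by $\kappa^m$ and does not affect the following statement.

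**Theorem 1** (García-Prada–Toledo [GT]). *For every $\rho:\Gamma\to Sp(n,1)$ we have $|c(\rho)|\le v(X)$. Equality holds if and only if $\rho$ is totally geodesic: $m\le n$ and, after conjugating $\rho$, the embedding $\iota$ is $\rho$-equivariant. In that case $\rho(\gamma)=\gamma\,\chi(\gamma)$ for a homomorphism $\chi:\Gamma\to U(1)\times Sp(n-m)$.*

### The previous proof

The only earlier proof I know is that of [GT]. It starts from Corlette's harmonic map [C] and then uses:

1. the twistor space of $N$, with its indefinite Kähler metric;
2. the Carlson–Toledo theorem [CT] that the harmonic map has a horizontal holomorphic lift, which rests on the Siu–Sampson formula and an analysis of abelian subspaces;
3. relative Lie algebra cohomology, to compare $\alpha$ with the square of the twistor Kähler form;
4. a Schwarz lemma for horizontal holomorphic maps;
5. a study of equality in that lemma and of horizontal totally geodesic submanifolds.

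Later work on this invariant [KZ] still describes holomorphic lifting as the common technique for such rigidity results.

### What is new

We keep the harmonic map and dispense with items 1–5. They are replaced by a direct computation, which also gives the following exact identity.

**Theorem 2.** *Suppose $c(\rho)\ne0$. Then $c(\rho)>0$, and there is an equivariant harmonic map $f$. Let $\lambda_1,\dots,\lambda_m\geq 0$ be the eigenvalues of the Hermitian form $|df(\cdot)|^2$ on $T^{1,0}X$, with mean and variance*
$$t=\frac1m\sum_j\lambda_j,\qquad s=\frac1m\sum_j(\lambda_j-t)^2 .$$
*Then*
$$v(X)-c(\rho)=\int_X\left((1-t)^2+\frac{3m-1}{m^2-1}\,s+\frac{|\nabla df|^2}{2m(m+1)}\right)\omega^m. \tag{1}$$

The two Bochner formulas we use are classical, due to Siu and Sampson [Si, Sa] and to Eells and Sampson [ES]. We reprove both. The pointwise structure of $df$ found in Steps 2 and 3 was obtained Lie-theoretically in [CT]. Reading it directly from the curvature tensor is in the spirit of Hernández [H] and Yau–Zheng [YZ]. Step 3 is an integrated analogue of the estimate behind Royden's Schwarz lemma [R]. For Bochner methods with target $PU(n,1)$, see [KM].

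## 2. Preliminaries

Besides basic Riemannian geometry, we quote three standard facts.

**(A)** If $\rho(\Gamma)$ fixes no point of the boundary $\partial N$, there is a $\rho$-equivariant harmonic map $B^m\to N$ [C, L].

**(B)** Harmonic maps between real analytic Riemannian manifolds are real analytic [ES].

**(C)** With $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$, the curvature tensor of $N$ is given by [I]
$$-R(U,V)Y=\langle V,Y\rangle U-\langle U,Y\rangle V+\sum_a\big(\eta_a(V,Y)J_aU-\eta_a(U,Y)J_aV-2\eta_a(U,V)J_aY\big).$$

### Curvature on complex vectors

Extend all tensors complex multilinearly, and write $|Z|^2=\langle Z,\bar Z\rangle$. Regard $\eta=(\eta_1,\eta_2,\eta_3)$ as a vector-valued two-form. For $Z,W\in T_yN\otimes\mathbb C$ put
$$\mu(Z)=-i\,\eta(Z,\bar Z)\in\mathbb R^3,\qquad K(Z,W)=-\langle R(Z,W)\bar W,\bar Z\rangle .$$
Note that $\mu(\bar Z)=-\mu(Z)$. Substitution in (C) gives
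$$K(Z,W)=|Z|^2|W|^2-|\langle Z,\bar W\rangle|^2-\mu(Z)\cdot\mu(W)+|\eta(Z,\bar W)|^2+2|\eta(Z,W)|^2. \tag{2}$$

For a unit vector $u\in\mathbb R^3$, the operator $J_u=\sum u_aJ_a$ is an orthogonal complex structure. By Cauchy–Schwarz,
$$u\cdot\mu(Z)=\langle -iJ_uZ,\bar Z\rangle\le|Z|^2,\quad\text{with equality if and only if } J_uZ=iZ. \tag{3}$$
In particular $|\mu(Z)|\le|Z|^2$.

### The divergence computation

Let $\varepsilon_1,\dots,\varepsilon_m$ be a unitary frame of $T^{1,0}B^m$, and put $\varepsilon_{\bar j}=\bar\varepsilon_j$. For barred or unbarred indices write
$$f_A=df(\varepsilon_A),\qquad f_{AB}=(\nabla df)(\varepsilon_A,\varepsilon_B),\qquad f_{ABC}=(\nabla_{\varepsilon_A}\nabla df)(\varepsilon_B,\varepsilon_C).$$
The tensor $f_{AB}$ is symmetric. From now on, functions are integrated over $X$ against $\omega^m$.

**Lemma.** *An equivariant harmonic map $f$ satisfies*
$$\int\sum_{j,k}\Big(|f_{j\bar k}|^2+K(f_j,f_k)\Big)=0, \tag{4}$$
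$$\int\sum_{j,k}\Big(|f_{jk}|^2+K(f_j,f_{\bar k})\Big)=2(m+1)\int\sum_j|f_j|^2. \tag{5}$$

*Proof.* Let $A$ run either over all barred indices or over all unbarred indices. Harmonicity says that $\sum_A f_{\bar AA}=0$, so $\sum_A f_{j\bar AA}=0$. The Ricci identity therefore gives
$$\sum_A f_{\bar AjA}=\sum_A\Big(-R(f_j,f_{\bar A})f_A+df\big(R^X(\varepsilon_j,\varepsilon_{\bar A})\varepsilon_A\big)\Big).$$
The complex vector field $\sum_{j,A}\langle f_{jA},f_{\bar j}\rangle\,\varepsilon_{\bar A}$ is independent of the frame and descends to $X$. Since $J$ is parallel, its divergence is
$$\sum_{j,A}\Big(|f_{jA}|^2+K(f_j,f_{\bar A})+\big\langle df\big(R^X(\varepsilon_j,\varepsilon_{\bar A})\varepsilon_A\big),f_{\bar j}\big\rangle\Big),$$
and this has integral zero. As $X$ is Kähler, $R^X(\varepsilon_j,\varepsilon_k)=0$, and hence
$$\sum_kR^X(\varepsilon_j,\varepsilon_{\bar k})\varepsilon_k=\operatorname{Ric}(\varepsilon_j)=-2(m+1)\varepsilon_j .$$
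So barred $A$ gives (4), and unbarred $A$ gives (5). ∎

## 3. Proof of Theorems 1 and 2

Since $v(X)>0$, and totally geodesic representations have $c(\rho)=v(X)$ (take $f=\iota$), we may assume $c(\rho)\neq0$.

### Step 1. There is a harmonic map

Suppose $\rho(\Gamma)$ fixes $\xi\in\partial N$. Let $\phi_r:N\to N$ move each point a distance $r$ towards $\xi$. This map commutes with $\rho(\Gamma)$. Since the sectional curvature is at most $-1$, the differential $d\phi_r$ multiplies lengths by at most $e^{-r}$ along the horospheres centred at $\xi$. It preserves their unit normals. Hence $|\phi_r^*\alpha|\le e^{-3r}|\alpha|$.

Fix a smooth equivariant map $f$, compute $c(\rho)$ using $\phi_r\circ f$, and let $r\to\infty$. This gives $c(\rho)=0$, a contradiction. By (A), we may therefore take $f$ harmonic.

### Step 2. The invariant in terms of the eigenvalues

The integrands in (4) and (5) do not depend on the unitary frame. At each point, choose the frame so that $\langle f_j,f_{\bar k}\rangle=\lambda_j\delta_{jk}$, and put $\mu_j=\mu(f_j)$. By (3), $|\mu_j|\le\lambda_j$.

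We have $K(f_j,f_j)=0$. For $j\ne k$, formula (2) reads
$$K(f_j,f_k)=(\lambda_j\lambda_k-\mu_j\cdot\mu_k)+|\eta(f_j,f_{\bar k})|^2+2|\eta(f_j,f_k)|^2 .$$
All three terms are nonnegative. So (4) forces every $f_{j\bar k}$ to vanish, and gives at every point
$$\mu_j\cdot\mu_k=\lambda_j\lambda_k,\qquad \eta(f_j,f_{\bar k})=\eta(f_j,f_k)=0\qquad(j\ne k). \tag{6}$$

Let $\varepsilon^j$ be the dual coframe and put $\sigma_j=i\,\varepsilon^j\wedge\bar\varepsilon^j$, so that $\omega=\sum\sigma_j$. By (6),
$$f^*\eta=\sum_j\mu_j\sigma_j,\qquad f^*\alpha=\sum_{j\ne k}\lambda_j\lambda_k\,\sigma_j\wedge\sigma_k .$$
For $j\neq k$ we have $\sigma_j\wedge\sigma_k\wedge\omega^{m-2}=\omega^m/(m(m-1))$. Using $\sum\lambda_j=mt$ and $\sum\lambda_j^2=m(t^2+s)$, we obtain
$$f^*\alpha\wedge\omega^{m-2}=p\,\omega^m,\qquad p=\frac{1}{m(m-1)}\sum_{j\ne k}\lambda_j\lambda_k=t^2-\frac{s}{m-1}. \tag{7}$$
In particular $p\ge0$, so $c(\rho)>0$.

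### Step 3. The energy identity

By (B) and (7), the function $p$ is real analytic. It is not identically zero, so it is positive on a dense set.

Consider a point where $p>0$, say with $\lambda_1\lambda_2>0$. Since $\mu_1\cdot\mu_2=\lambda_1\lambda_2$ and $|\mu_j|\le\lambda_j$, the vector $u=\mu_1/\lambda_1$ has length one. Together with (6), this gives $u\cdot\mu_k=\lambda_k$ for every $k$. Thus equality holds in (3), and
$$\mu_k=\lambda_ku,\qquad J_uf_k=if_k,\qquad \langle f_j,f_k\rangle=0\qquad\text{for all }j,k. \tag{8}$$
The last equation holds because $\langle f_j,f_k\rangle=\langle J_uf_j,J_uf_k\rangle=-\langle f_j,f_k\rangle$.

Insert (6) and (8) in (2):
$$K(f_j,f_{\bar k})=\lambda_j\lambda_k+\mu_j\cdot\mu_k+2|\eta(f_j,f_{\bar k})|^2=2\lambda_j\lambda_k+2\delta_{jk}\lambda_j^2 .$$
Summing gives
$$\sum_{j,k}K(f_j,f_{\bar k})=2m(m+1)t^2+2ms.$$
Both sides are continuous functions on $X$, so this holds everywhere. Also $|\nabla df|^2=2\sum|f_{jk}|^2$, because $f_{j\bar k}=0$. Dividing (5) by $2m(m+1)$ now yields
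$$\int(t-t^2)=\int\left(\frac{s}{m+1}+\frac{|\nabla df|^2}{4m(m+1)}\right). \tag{9}$$

### Step 4. The inequality

By (7),
$$v(X)-c(\rho)=\int\left(1-t^2+\frac s{m-1}\right)=\int\left((1-t)^2+2(t-t^2)+\frac{s}{m-1}\right).$$
Substituting (9) gives (1). This proves Theorem 2, and hence $|c(\rho)|\le v(X)$.

### Step 5. The case of equality

Suppose $|c(\rho)|=v(X)$. By (1), $\nabla df=0$ and all $\lambda_j=1$ everywhere. In particular $p=1$, so (8) holds at the origin of $B^m$, in any unitary frame.

Let $e_1,\dots,e_m$ be the standard basis of $T_0B^m=\mathbb C^m$. Take $\varepsilon_j=(e_j-iJe_j)/\sqrt2$ and put $w_j=df(e_j)$. By (8), $df_0$ is isometric and $df(Je_j)=J_uw_j$. Moreover $f^*\eta=u\,\omega$ at the origin, so $\eta(w_j,w_k)=0$. Thus $w_1,\dots,w_m$ are orthonormal over $\mathbb H$, and $m\le n$.

We may compose $f$ with an element of $Sp(n,1)$ and conjugate $\rho$ accordingly. First arrange that $f(0)=0$. The stabilizer $Sp(n)\times Sp(1)$ of $0$ acts by $w\mapsto Awq^{-1}$. Use $Sp(1)$ to make $J_u$ right multiplication by $\mathbf i$. Then use $Sp(n)$ to make $w_j=e_j$. Now $df_0=d\iota_0$. Both maps send parametrized geodesics to parametrized geodesics, so $f=\iota$. Hence $\rho$ is totally geodesic.

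Finally, $\chi(\gamma)=\gamma^{-1}\rho(\gamma)$ fixes $\iota(B^m)$ pointwise. It is therefore a pair $(A,q)$ with $Ae_j=e_jq$ and $Ae_j\mathbf i=e_j\mathbf iq$ for $j\le m$. Thus $q\in U(1)$ and $A=\operatorname{diag}(qI_m,A')$ with $A'\in Sp(n-m)$. Such elements commute with $SU(m,1)$, so $\chi$ is a homomorphism to $U(1)\times Sp(n-m)$. This proves Theorem 1. ∎
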